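\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\lgcd}{lgcd}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\uc}{{\underline{c}}}
\newcommand{\uu}{{\underline{u}}}
\newcommand{\uw}{{\underline{w}}}
\newcommand{\ux}{{\underline{x}}}
\newcommand{\uy}{{\underline{y}}}
\newcommand{\uz}{{\underline{z}}}
\newcommand{\uX}{{\underline{X}}}
\newcommand{\uY}{{\underline{Y}}}
\newcommand{\eps}{\varepsilon}
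\newcommand{\ph}{\varphi}

\numberwithin{equation}{section}
\title{Power products in the sumset of multiplicative groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given two finitely generated groups $\Gamma,\Delta\le\bar\Q^\times$ with finite intersection, we prove an asymptotic formula for the height, away from a finite set of primes, of a product $(x_1+y_1)^{a_1}\cdots(x_m+y_m)^{a_m}$ with $x_i\in\Gamma$ and $y_i\in\Delta$. The formula is uniform in the exponents. It yields an unconditional classification of multiplicatively dependent sums for every~$m$. For $m=3$ this removes the $abc$-conjecture from a theorem of Bilu and Luca. For $m\ge4$ their conjectural list turns out to be incomplete, and we complete it. The main new ingredient is an extension of the gcd inequality of Corvaja and Zannier to arbitrary powers of $x-1$ and $y-1$. Sums with more than two terms are treated as well.
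\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Fix finitely generated groups $\Gamma,\Delta\le\bar\Q^\times$ which are \textit{almost disjoint}, meaning that $\Gamma\cap\Delta$ is finite. Bilu and Luca~\cite{BL26} asked when a product
\begin{equation}
\label{epi}
\Pi=(x_1+y_1)^{a_1}\cdots(x_m+y_m)^{a_m}\qquad(x_i\in\Gamma,\quad y_i\in\Delta,\quad a_i\in\Z)
\end{equation}
can be equal to~$1$. They answered this question, up to finitely many exceptions, for $m=2$, and also for $m=3$ under a weak form of the $abc$-conjecture \cite[Theorems~1.2 and~1.5]{BL26}. For larger~$m$ they proposed a conjecture.

We consider a more demanding question: how large is~$\Pi$ after all cancellations? The answer, for every~$m$ and with no unproved hypothesis, is that essentially nothing cancels unless a polynomial identity forces it to.

\subsection{Results}
\label{ssresults}

Let~$K$ be a number field and~$S$ a finite set of its places, including the infinite ones, such that~$\Gamma$ and~$\Delta$ consist of $S$-units. With the normalization of Section~\ref{snot}, define the \textit{$S$-free height} of $z\in K^\times$ by
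$$
\h^S(z):=\sum_{v\notin S}\bigl|\log\|z\|_v\bigr|.
$$
It vanishes exactly on the $S$-units, and $\h^S(z)\le2\h(z)$, where~$\h$ is the Weil height. For a rational number $A/B$ in lowest terms, it is the logarithm of the prime-to-$S$ part of $|AB|$.

Let us describe the value that one expects for $\h^S(\Pi)$. Put $z_i:=-y_i/x_i$, so that $x_i+y_i=x_i(1-z_i)$, and suppose that no~$z_i$ is a root of unity. Place~$i$ and~$j$ in the same class if~$z_i$ and~$z_j$ are multiplicatively dependent. In a class~$J$ we can write $z_i=\xi_it_J^{n_i}$, with roots of unity~$\xi_i$ and non-zero integers~$n_i$. Set
\begin{equation}
\label{eH}
R_J(T):=\prod_{i\in J}(1-\xi_iT^{n_i})^{a_i},\qquad \HH:=\sum_J\nu(R_J)\h(t_J),
\end{equation}
where $\nu(R)$ is the number of zeros plus the number of poles of~$R$ in~$\bar\Q^\times$, counted with multiplicities. We call~$\HH$ the \textit{expected height} of the product~\eqref{epi}. It does not depend on the choice of the~$t_J$, because a substitution $T\mapsto\xi T^q$ multiplies~$\nu$ by~$|q|$. If the~$z_i$ are pairwise multiplicatively independent, then simply $\HH=\sum|a_i|\h(z_i)$.

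\begin{theorem}
\label{thmain}
Let $m\ge1$ and $\eps>0$. There is a finite set $E\subset\Gamma\times\Delta$, containing the pairs whose quotient is a root of unity, such that
$$
(1-\eps)\HH\le\h^S(\Pi)\le(1+\eps)\HH
$$
for all $(x_1,y_1),\ldots,(x_m,y_m)\in(\Gamma\times\Delta)\smallsetminus E$ and all $a_1,\ldots,a_m\in\Z$.
\end{theorem}

The point is that~$E$ does not depend on the exponents, and that the heights of the~$m$ pairs may be of entirely different sizes. One consequence is a gap principle.

\begin{corollary}
\label{cogap}
In Theorem~\ref{thmain}, either $\HH=0$, and then~$\Pi$ is a root of unity times an element of $\Gamma\Delta$, or
$$
\h^S(\Pi)\ge(1-\eps)\min_i\h(x_i/y_i).
$$
\end{corollary}

A product consisting of a single sum shows that the constant is best possible.

We turn to exact relations. By a \textit{binomial identity} we mean an identity of rational functions
\begin{equation}
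\label{eident}
\prod_{i\in I}\bigl(X^{n_i}-\xi_iY^{n_i}\bigr)^{a_i}=\xi\,(XY)^e,
\end{equation}
where $a_i,n_i$ are non-zero integers with $\gcd(n_i:i\in I)=1$, where $e\in\Z$, and where $\xi_i,\xi$ are roots of unity. Its \textit{level} is $N:=\lcm(|n_i|:i\in I)$. If $N=p_1\cdots p_q$ with primes~$p_j$, not necessarily distinct, put $\ell(N):=\sum_j(p_j-1)$. We call~\eqref{eident} \textit{reduced} if
\begin{equation}
\label{ereduced}
\xi_i^{N/n_i}=1\quad(i\in I)\qquad\text{and}\qquad\ell(N)\le\#I-2.
\end{equation}
In this case $N\le2^{\#I-2}$. So, for a given $\#I$, the data $(n_i,\xi_i)$ range over an explicit finite list, which does not depend on~$\Gamma$ and~$\Delta$.

\begin{theorem}
\label{thclass}
For every $m\ge1$ there is a finite set $E\subset\Gamma\times\Delta$ with the following property. Suppose that in~\eqref{epi} all sums $x_i+y_i$ and all exponents~$a_i$ are non-zero. Then~$\Pi$ is a root of unity if and only if there is a partition $\{1,\ldots,m\}=I_0\sqcup I_1\sqcup\cdots\sqcup I_s$, where $s\ge0$ and~$I_0$ may be empty, satisfying the three conditions below.
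\begin{enumerate}
\item
\label{ione}
For $i\in I_0$ we have $(x_i,y_i)\in E$.
\item
\label{itwo}
For each $k\ge1$ there is a reduced identity~\eqref{eident}, with $I=I_k$, the given exponents~$a_i$, and some $e=e_k$, such that
$$
x_i=\theta_it_k^{n_i},\qquad y_i=-\theta_i\xi_iu_k^{n_i}\qquad(i\in I_k).
$$
Here the~$\theta_i$ are roots of unity, $t_k\in\Gamma$, $u_k\in\pm\Delta$, and $t_ku_k$ is not a root of unity.
\item
\label{ithree}
The number $\prod_{i\in I_0}(x_i+y_i)^{a_i}\prod_{k=1}^s(t_ku_k)^{e_k}$ is a root of unity.
\end{enumerate}
\end{theorem}

The inequality in~\eqref{ereduced} is attained for every~$N$; see Remark~\ref{resharp}. Taking $m=3$, we obtain \cite[Theorem~1.5]{BL26} without the $abc$-conjecture, and with an additional finiteness assertion in the second case.

\begin{corollary}
\label{cothree}
Let $x_i\in\Gamma$ and $y_i\in\Delta$ be such that $x_1+y_1$, $x_2+y_2$, $x_3+y_3$ are non-zero, multiplicatively dependent, and pairwise multiplicatively independent. Apart from finitely many cases, the pairs can be numbered so that one of the following is true, with roots of unity $\theta,\theta'$.
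\begin{enumerate}
\item
With $x:=x_1$ and $y:=-y_1$ we have $(x_2,y_2)=(\theta x,\theta y)$ and $(x_3,y_3)=(\theta'x^2,-\theta'y^2)$.
\item
We have $(x_3,y_3)=(\theta x_2^{-1},\theta y_2^{-1})$, the numbers $x_1+y_1$ and $x_2y_2$ are multiplicatively dependent, and $(x_1,y_1)$ lies in a finite set depending only on~$\Gamma$ and~$\Delta$.
\end{enumerate}
\end{corollary}

\subsection{The conjecture of Bilu and Luca}

Suppose that the~$m$ sums are dependent, while any $m-1$ of them are independent. In Theorem~\ref{thclass}, a part~$I_k$ with $e_k=0$ is dependent by itself. Hence either there is only one part and $e_1=0$, or all~$e_k$ are non-zero. Conjecture~1.6 of~\cite{BL26} predicts a dichotomy of this kind. However, the only identities it admits are the factorization of $X^n-Y^n$ into linear factors (``canonical pairs'') and those obtained from it by changing the signs of some~$n_i$ (``twisted pairs''). These do not suffice.

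\begin{example}
Let $m\ge4$, let $\Gamma=\langle2\rangle$, and let~$\Delta$ be generated by $3$, $-1$ and a primitive $(m-1)$th root of unity. For $x=2^n$ and $y=3^n$ with $n\ge2$, consider the~$m$ sums
$$
x-y,\quad x+y,\quad x^2+y^2,\quad\ldots,\quad x^{2^{m-3}}+y^{2^{m-3}},\quad x^{2^{m-2}}-y^{2^{m-2}}.
$$
The first $m-1$ are pairwise coprime integers of absolute value greater than~$1$, and the last is their product. So the sums are dependent, and any $m-1$ of them are independent.

The $\Gamma$-entries have $m-1\ge3$ different absolute values, whereas those of a canonical pair have at most two. All these absolute values exceed~$1$, whereas a twisted pair has two $\Gamma$-entries of the form~$t$ and~$t^{-j}$ with $j\ge1$. Thus Conjecture~1.6 of~\cite{BL26} fails for every $m\ge4$.
\end{example}

Theorem~\ref{thclass} shows that the conjecture is repaired by admitting all reduced identities.

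\subsection{Common divisors of powers, and longer sums}

The arithmetic fact behind Theorem~\ref{thmain} is the following. The logarithmic gcd is recalled in Subsection~\ref{ssgcd}.

\begin{theorem}
\label{thgcd}
Let $\Lambda\le\bar\Q^\times$ be finitely generated and $\eps>0$. For all but finitely many multiplicatively independent pairs $x,y\in\Lambda$, the inequality
$$
\lgcd\bigl((x-1)^a,(y-1)^b\bigr)\le\eps\max\{a\h(x),b\h(y)\}
$$
holds for all positive integers~$a$ and~$b$.
\end{theorem}

For instance, $\gcd\bigl((2^n-1)^a,(3^k-1)^b\bigr)\le e^{\eps\max\{an,bk\}}$ for all positive integers $a,b,n,k$ with $\max\{n,k\}$ large in terms of~$\eps$ alone. The case $a=b=1$ of Theorem~\ref{thgcd} is due to Corvaja and Zannier~\cite{CZ05}, following their work with Bugeaud~\cite{BCZ03}. It implies the bound $\eps\max\{a,b\}\max\{\h(x),\h(y)\}$, which says nothing when $\h(x)$ is much larger than $\h(y)$ and $a\h(x)$ is close to $b\h(y)$. The difficulty of the problem lies in that range.

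The method is not limited to binomials. For a Laurent polynomial $P=\sum_{\alpha\in A}c_\alpha\uX^\alpha$ with all $c_\alpha\ne0$, let $\HH_P(\uu)$ be the height of the projective point $(\uu^\alpha)_{\alpha\in A}$. A \textit{coset} in~$\Gm^r$ is a translate of a subtorus, possibly a point.

\begin{theorem}
\label{thtorus}
Let $P_1,\ldots,P_l$ be Laurent polynomials in~$r$ variables with $S$-integral coefficients, each with at least two terms, and pairwise coprime in $K[X_1^{\pm1},\ldots,X_r^{\pm1}]$. For every $\eps>0$ there is a finite union~$Z$ of proper cosets in~$\Gm^r$ such that, for every $\uu\in(\OO_S^\times)^r\smallsetminus Z$, the numbers $P_j(\uu)$ and $\HH_{P_j}(\uu)$ are non-zero and
$$
\Bigl|\h^S\Bigl(\prod_jP_j(\uu)^{a_j}\Bigr)-\sum_j|a_j|\HH_{P_j}(\uu)\Bigr|\le\eps\sum_j|a_j|\HH_{P_j}(\uu)
$$
for all $a_1,\ldots,a_l\in\Z$.
\end{theorem}

\begin{corollary}
\label{cocosets}
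Let $f_1,\ldots,f_m$ be Laurent polynomials in~$r$ variables over~$\bar\Q$, and let $\Lambda\le\bar\Q^\times$ be finitely generated. There is a finite set of cosets in~$\Gm^r$ such that every $\uu\in\Lambda^r$ with $f_1(\uu)\cdots f_m(\uu)\ne0$ lies on one of them, say~$W$, with the following property: whenever $\prod f_i(\uu)^{a_i}\in\Lambda$, the function $\prod f_i^{a_i}$ agrees on~$W$ with a constant multiple of a monomial.
\end{corollary}

With $f_i=X_{i1}+\cdots+X_{ik}$ this applies to sumsets $\Gamma_1+\cdots+\Gamma_k$ of any number of finitely generated groups, almost disjoint or not.

\subsection{Related work}

Corollary~\ref{cocosets} and the finiteness part of Theorem~\ref{thclass} are statements on unlikely intersections. For $r=1$, results of this type go back to Bombieri, Masser and Zannier~\cite{BMZ99} and Maurin~\cite{Ma08}. In general they can also be deduced from the Zilber--Pink conjecture. Very recently, proofs of that conjecture in a generality that includes tori have been announced by Alp\"oge with a collaborator, and released by OpenAI; see the introduction of~\cite{DO26}. We do not use them. The Zilber--Pink conjecture concerns exact relations only. It does not address the size of a product which is not an $S$-unit, and this is the subject of Theorems~\ref{thmain}, \ref{thgcd}, \ref{thtorus} and Corollary~\ref{cogap}.

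For points of comparable heights we quote the gcd inequalities of Corvaja and Zannier~\cite{CZ05} and Levin~\cite{Le19}. For points of very different heights we borrow their idea of working in an ideal of small codimension. In our case, however, the degrees of the generators are unbounded, so that we cannot apply the Subspace Theorem in a fixed dimension. Instead we construct an auxiliary polynomial directly, by the method of Faltings and W\"ustholz~\cite{FW94}. Coefficients of small height are allowed to vary, as in the theory of moving targets \cite{Vo96,GW20}. None of our exceptional sets is effectively determined.

\subsection*{Plan of the paper}

Sections~\ref{snot} and~\ref{stools} contain the notation and the results that we quote. The core of the article is Section~\ref{sscales}, on common divisors at points of very different heights. From it we deduce Theorem~\ref{thgcd} in Section~\ref{sgcd} and Theorem~\ref{thtorus} in Section~\ref{storus}. Section~\ref{sident} is combinatorial and deals with binomial identities. Theorems~\ref{thmain} and~\ref{thclass}, with their corollaries, are proved in Sections~\ref{smain} and~\ref{sclass}.

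\section{Notation and conventions}
\label{snot}

For a place~$v$ of the number field~$K$, let $|\cdot|_v$ extend the standard absolute value of~$\Q$ below~$v$, and put
$$
\|z\|_v:=|z|_v^{[K_v:\Q_v]/[K:\Q]}.
$$
Then $\sum_v\log\|z\|_v=0$ for $z\in K^\times$. The finite set~$S$ always contains the infinite places, and $\OO_S$ is the ring of $S$-integers. The $S$-free height does not change if~$K$ is enlarged and~$S$ is replaced by the set of places above it.

An \textit{$S$-unit point} is an element $\uu$ of some $(\OO_S^\times)^r$. For $\alpha\in\Z^r$ we write $\uu^\alpha:=u_1^{\alpha_1}\cdots u_r^{\alpha_r}$. Monomials have coefficient~$1$. A subgroup $L\le\Z^r$ is \textit{saturated} if $\Z^r/L$ is torsion-free. The group of $N$th roots of unity is~$\mu_N$.

Most proofs deal with an infinite sequence of hypothetical counterexamples, whose index we often omit. Limits and the symbols $o(\cdot)$ and~$\sim$ refer to this sequence. We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ for $A\ll B\ll A$. To show that a quantity tends to~$0$, it is enough to show that every subsequence has a further subsequence along which it does. We pass to subsequences in this way without further comment.

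\section{Heights, common divisors, the Product Theorem}
\label{stools}

The height of a finite family $\uz=(z_j)$ of elements of~$K$ is
$$
\h(\uz):=\sum_v\log^+\max_j\|z_j\|_v,\qquad\log^+:=\max\{\log,0\}.
$$
The height of a polynomial or a matrix is that of its family of coefficients. Replacing $\log^+$ by $\log$ gives the projective height $\h(z_0:\cdots:z_k)$. For $z\in K^\times$ put $\h_v(z):=\log^+\|z^{-1}\|_v$. Then $\h(z)=\sum_v\h_v(z)$ and $\bigl|\log\|z\|_v\bigr|\le\h(z)$. For non-zero $z\in\OO_S$ we have
\begin{equation}
\label{ehs}
\h^S(z)=\sum_{v\notin S}\h_v(z)=\sum_{v\in S}\log\|z\|_v\le\h(z).
\end{equation}

\subsection{Sums of $S$-units}

The next theorem is a restatement of \cite[Theorem~1]{Ev84}.

\begin{theorem}[Evertse]
\label{thev}
Let $k\ge1$ and $\eps>0$. If non-zero $z_0,\ldots,z_k\in\OO_S$ satisfy $z_0+\cdots+z_k=0$, and no proper non-empty subsum vanishes, then
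$$
\h(z_0:\cdots:z_k)\le(1+\eps)\bigl(\h^S(z_0)+\cdots+\h^S(z_k)\bigr)+O(1),
$$
where the implied constant depends on $K,S,k,\eps$.
\end{theorem}

\begin{corollary}
\label{coev}
Let~$P$ be a Laurent polynomial over~$\OO_S$. Let~$\uu$ run through a sequence of $S$-unit points such that $\HH_P(\uu)\to\infty$ and no non-empty subsum of the terms of~$P$ vanishes at~$\uu$. Then $\h^S(P(\uu))\sim\HH_P(\uu)$. In particular, $\h^S(1-z)\sim\h(z)$ for $S$-units~$z$ with $\h(z)\to\infty$.
\end{corollary}

\begin{proof}
The triangle inequality and~\eqref{ehs} give $\h^S(P(\uu))\le\HH_P(\uu)+O(1)$. For the lower bound, apply Theorem~\ref{thev} to $-P(\uu)$ and the terms $c_\alpha\uu^\alpha$, noting that $\h^S(c_\alpha\uu^\alpha)=\h^S(c_\alpha)$ is constant.
\end{proof}

We also need Laurent's theorem~\cite{La84}: \textit{the Zariski closure in~$\Gm^r$ of any set of $S$-unit points is a finite union of cosets.}

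\subsection{Common divisors}
\label{ssgcd}

For $z,w\in K^\times$ put $\lgcd(z,w):=\sum_v\min\{\h_v(z),\h_v(w)\}$, and let $\lgcd^S(z,w)$ be the same sum over $v\notin S$. We quote \cite[Corollary~1]{CZ05} and its generalization from~\cite{Le19}; for this form of the latter, see also~\cite{LW20}.

\begin{theorem}[Corvaja, Zannier]
\label{thcz}
Let $\eps>0$. All but finitely many multiplicatively independent pairs $x,y\in\OO_S^\times$ satisfy $\lgcd(x-1,y-1)\le\eps\max\{\h(x),\h(y)\}$.
\end{theorem}

\begin{theorem}[Levin]
\label{thlevin}
Let $f,g\in K[X_1,\ldots,X_r]$ be coprime and $\eps>0$. Then $\lgcd^S(f(\uu),g(\uu))\le\eps\h(\uu)$ for all $S$-unit points~$\uu$ outside a finite union of proper cosets.
\end{theorem}

To compare numbers of different sizes we use a weighted gcd. For non-zero $z,w\in\OO_S$ and real $A,B>0$, define
$$
\omega(z,w;A,B):=\sum_{v\notin S}\min\Bigl\{\frac{\h_v(z)}A,\frac{\h_v(w)}B\Bigr\}.
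$$
It changes by a bounded factor if~$A$ and~$B$ do, and
\begin{equation}
\label{eomega}
\omega(z,w;A,B)\le\lgcd^S(z,w)/\min\{A,B\}.
\end{equation}
The following lemma explains its role. For a real function~$\ph$ with finite support, $\|\ph\|_1$ denotes the sum of the values of~$|\ph|$.

\begin{lemma}
\label{leorth}
Fix~$l$. Let $\ph_1,\ldots,\ph_l$ be non-negative functions with finite support on a common set, and $H_1,\ldots,H_l$ positive numbers, all varying in a sequence. Suppose that $\|\ph_j\|_1\sim H_j$ for every~$j$, and that
$$
\omega_{jk}:=\bigl\|\min\{\ph_j/H_j,\ph_k/H_k\}\bigr\|_1\to0\qquad(j\ne k).
$$
Then $\|\sum_jb_j\ph_j\|_1=(1+o(1))\sum_j|b_j|H_j$, uniformly in real $b_1,\ldots,b_l$.
\end{lemma}

\begin{proof}
Isolating the term of largest absolute value, we see that real numbers~$\lambda_j$ satisfy
$$
0\le\sum_j|\lambda_j|-\Bigl|\sum_j\lambda_j\Bigr|\le2\sum_{j<k}\min\{|\lambda_j|,|\lambda_k|\}.
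$$
Apply this to the values of $b_j\ph_j$ at each point, and sum over the points. We obtain
$$
0\le\sum_j|b_j|\,\|\ph_j\|_1-\Bigl\|\sum_jb_j\ph_j\Bigr\|_1\le2\max_j\bigl(|b_j|H_j\bigr)\sum_{j<k}\omega_{jk},
$$
which proves the lemma.
\end{proof}

\subsection{Siegel's lemma and the Product Theorem}

We use Siegel's lemma in the form of Bombieri and Vaaler~\cite{BV83}; see \cite[Section~2.9]{BG06}. It matters that the hypothesis involves the rank and not the number of equations.

\begin{lemma}
\label{lesiegel}
Let~$A$ be a matrix over~$K$ with~$Q$ columns and rank at most $Q/2$. Then $A\uc=0$ has a non-zero solution $\uc\in K^Q$ with $\h(\uc)\le\h(A)+\log Q+O(1)$, where the implied constant depends only on~$K$.
\end{lemma}

Our non-vanishing tool is the arithmetic Product Theorem of Faltings~\cite{Fa91}; see Evertse \cite[Theorems~1 and~2 and their Corollary]{Ev95}.

\begin{theorem}[Faltings]
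\label{thprod}
Let $k\ge2$, let $r_1,\ldots,r_k\ge1$ and $0<\sigma\le1$. There is $C\ge1$, depending only on these data and on~$K$, with the following property. Let~$F$ be a non-zero polynomial over~$K$ in blocks $\uX_1,\ldots,\uX_k$ of $r_1+1,\ldots,r_k+1$ variables, homogeneous of degree $q_i\ge1$ in~$\uX_i$, where $q_i/q_{i+1}\ge C$ for $i<k$. Let $\uz_i\in K^{r_i+1}$ be non-zero. Suppose that every partial derivative of~$F$ whose orders $j_1,\ldots,j_k$ in the~$k$ blocks satisfy $\sum j_i/q_i\le\sigma$ vanishes at $(\uz_1,\ldots,\uz_k)$. Then there are an index~$i$ and a non-zero form $G\in K[\uX_i]$ such that
$$
G(\uz_i)=0,\qquad\deg G\le C,\qquad q_i\h(G)\le C\bigl(\h(F)+q_1+\cdots+q_k\bigr).
$$
\end{theorem}

In~\cite{Ev95} the conclusion is phrased in terms of a proper subvariety of~$\mathbb P^{r_i}$ through~$\uz_i$. Its degree, and the degree over~$K$ of its field of definition, are bounded, and its height satisfies the displayed estimate. The form~$G$ is obtained in the usual way. Specializing the Chow form at bounded integers gives the equation of a hypersurface containing the subvariety. One multiplies this equation by its conjugates over~$K$ and makes one coefficient equal to~$1$.

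If all $r_i=1$, Theorem~\ref{thprod} is a form of Roth's lemma. That case suffices for everything except Theorem~\ref{thtorus} and Corollary~\ref{cocosets}.

\section{Common divisors at two different scales}
\label{sscales}

This section is devoted to the following theorem. Note that it has no hypothesis of coprimality or genericity.

\begin{theorem}
\label{thscales}
Let~$f$ and~$g$ be Laurent polynomials over~$\OO_S$, possibly in different numbers of variables. Let $(\uu_n)$ and $(\uw_n)$ be sequences of $S$-unit points such that
$$
f(\uu_n)g(\uw_n)\ne0,\qquad\h(\uw_n)\to\infty,\qquad\h(\uu_n)/\h(\uw_n)\to\infty.
$$
Then $\omega\bigl(f(\uu_n),g(\uw_n);\h(\uu_n),\h(\uw_n)\bigr)\to0$.
\end{theorem}

\subsection{Balanced sequences}

Call a sequence $(\ux_n)$ in $(\OO_S^\times)^r$, where $r\ge1$, \textit{balanced} if $\h(\ux_n)\to\infty$ and
$$
\liminf_n\h(\ux_n^\alpha)/\h(\ux_n)>0\qquad\text{for every non-zero }\alpha\in\Z^r.
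$$
Such a sequence avoids the hypersurfaces produced by the Product Theorem.

\begin{lemma}
\label{leavoid}
Let $(\ux_n)$ be balanced and $C\ge1$. There is $\eta>0$ such that, for all large~$n$, no non-zero $G\in K[X_1,\ldots,X_r]$ with $\deg G\le C$ and $\h(G)\le\eta\h(\ux_n)$ vanishes at~$\ux_n$.
\end{lemma}

\begin{proof}
Suppose that $G\ne0$, $\deg G\le C$ and $G(\ux_n)=0$. Multiply~$G$ by the norm of the denominator ideal of its coefficients, a positive integer of logarithm at most $[K:\Q]\h(G)$. The new coefficients~$c_\alpha$ are algebraic integers of height $O(\h(G))$. Among the non-zero terms $c_\alpha\ux_n^\alpha$ choose a minimal vanishing subsum, and let $\alpha\ne\beta$ occur in it. Each term has $S$-free height $O(\h(G))$, so Theorem~\ref{thev} gives $\h(\ux_n^{\alpha-\beta})\ll\h(G)+1$.

There are finitely many possibilities for $\alpha-\beta$. Hence $\h(\ux_n)\ll\h(G)+1$ for large~$n$, with a constant independent of~$n$ and~$G$. Since $\h(\ux_n)\to\infty$, the lemma follows.
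\end{proof}

Every sequence of growing height can be made balanced, at the price of letting the polynomial vary.

\begin{lemma}
\label{lebal}
Let~$f$ be a Laurent polynomial over~$\OO_S$ in~$k$ variables, and $(\uu_n)$ a sequence in $(\OO_S^\times)^k$ with $\h(\uu_n)\to\infty$ and $f(\uu_n)\ne0$. After passing to a subsequence, there are a balanced sequence $(\ux_n)$ and polynomials~$f_n$ over~$\OO_S$, of bounded degree, such that
$$
\h(\ux_n)\asymp\h(\uu_n),\qquad\h(f_n)=o(\h(\ux_n)),\qquad f_n(\ux_n)/f(\uu_n)\in\OO_S^\times.
$$
\end{lemma}

\begin{proof}
To a subsequence attach the group~$L$ of all $\alpha\in\Z^k$ such that $\h(\uu_n^\alpha)=o(\h(\uu_n))$ along it. This is a proper saturated subgroup, and it can only grow on passing to a further subsequence. Choose the subsequence so that~$L$ has maximal rank. Then $\liminf\h(\uu_n^\alpha)/\h(\uu_n)>0$ for every $\alpha\notin L$.

Take a basis $\alpha_1,\ldots,\alpha_k$ of~$\Z^k$ such that $\alpha_{r+1},\ldots,\alpha_k$ is a basis of~$L$. The points $\ux_n:=(\uu_n^{\alpha_1},\ldots,\uu_n^{\alpha_r})$ satisfy $\h(\ux_n)\asymp\h(\uu_n)$ and form a balanced sequence. After multiplication by a monomial,~$f$ is a polynomial in $\uX^{\alpha_1},\ldots,\uX^{\alpha_k}$. Substituting $\uu_n^{\alpha_j}$ for $\uX^{\alpha_j}$ when $j>r$, we obtain~$f_n$.
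\end{proof}

\subsection{Proof of Theorem~\ref{thscales}}

Suppose that the theorem is false. Applying Lemma~\ref{lebal} twice, we find balanced sequences $(\ux_n)$ in $(\OO_S^\times)^r$ and $(\uy_n)$ in $(\OO_S^\times)^s$, an integer $\kappa\ge1$, polynomials $f_n,g_n$ over~$\OO_S$ of degree at most~$\kappa$, and $\omega_0\in(0,1]$, such that $f_n(\ux_n)g_n(\uy_n)\ne0$ and
\begin{gather}
\label{esmall}
\h(\uy_n)=o(\h(\ux_n)),\qquad\h(f_n)=o(\h(\ux_n)),\qquad\h(g_n)=o(\h(\uy_n)),\\
\label{ebig}
\omega\bigl(f_n(\ux_n),g_n(\uy_n);\h(\ux_n),\h(\uy_n)\bigr)\ge\omega_0.
\end{gather}
We add a coordinate~$1$ to~$\ux_n$ and to~$\uy_n$, and homogenize $f_n$ and $g_n$ to forms of degree exactly~$\kappa$. This changes neither heights nor values.

\subsubsection{Parameters}

Fix integers~$N$ and~$M$ with
\begin{equation}
\label{eNM}
N\ge64\,\#S\,rs\kappa^2/\omega_0,\qquad\sqrt M\ge64N(\#S)^{3/2}/\omega_0.
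\end{equation}
Let~$C$ be the constant of Theorem~\ref{thprod} for $k=2M$, the dimensions $s,r,\ldots,s,r$, and $\sigma=1/(2N)$. Let $\eta>0$ be as in Lemma~\ref{leavoid}, for this~$C$ and both sequences. Finally, let $\delta>0$ be small. In the rest of the proof, implied constants depend only on $K,S,r,s,\kappa,N,M$. In particular, they do not depend on~$\delta$.

By~\eqref{esmall}, we can select~$M$ terms of the sequence, which we renumber $1,\ldots,M$, such that:
\begin{itemize}
\item the conclusion of Lemma~\ref{leavoid} holds for every~$\ux_i$ and every~$\uy_i$;
\item in the list of positive numbers $\h(\uy_1),\h(\ux_1),\ldots,\h(\uy_M),\h(\ux_M)$, each is at least $2C$ times the preceding one;
\item $\displaystyle\sum_{i=1}^M\Bigl(\frac{1+\h(f_i)}{\h(\ux_i)}+\frac{1+\h(g_i)}{\h(\uy_i)}\Bigr)\le\delta$.
\end{itemize}
Put $D:=\h(\ux_M)$, $d_i:=\lfloor D/\h(\ux_i)\rfloor$ and $e_i:=\lfloor D/\h(\uy_i)\rfloor$. Then
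\begin{equation}
\label{eD}
D/2\le d_i\h(\ux_i)\le D,\qquad D/2\le e_i\h(\uy_i)\le D.
\end{equation}
In the list $e_1,d_1,\ldots,e_M,d_M$ each number is at least~$C$ times the next, and
\begin{equation}
\label{edelta}
1\le\sum_{i=1}^M\bigl(d_i(1+\h(f_i))+e_i(1+\h(g_i))\bigr)\le\delta D.
\end{equation}

\subsubsection{A space of polynomials}

For each~$i$ take new blocks $\uX_i$ and $\uY_i$ of $r+1$ and $s+1$ variables. Let~$A_i$ be the $K$-space of forms of degree $Nd_i$ in~$\uX_i$, and $A_i'$ the subspace of multiples of $f_i^{d_i}$. Let~$B_i$ be the space of forms of degree $Ne_i$ in~$\uY_i$, and $B_i'$ the subspace of multiples of $g_i^{e_i}$. We have
$$
\frac{\dim A_i'}{\dim A_i}=\prod_{j=1}^r\frac{(N-\kappa)d_i+j}{Nd_i+j}\ge\Bigl(1-\frac\kappa N\Bigr)^r\ge1-\frac{r\kappa}N,
$$
and similarly $\dim B_i'/\dim B_i\ge1-s\kappa/N$. Define
$$
V_i:=A_i'\otimes B_i+A_i\otimes B_i'\subset A_i\otimes B_i.
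$$
The quotient of $A_i\otimes B_i$ by~$V_i$ is $(A_i/A_i')\otimes(B_i/B_i')$. Therefore
\begin{equation}
\label{ecodim}
\dim V_i\ge(1-\rho)\dim(A_i\otimes B_i),\qquad\rho:=rs\kappa^2/N^2<1.
\end{equation}
We will work in $V:=V_1\otimes\cdots\otimes V_M$, viewed as a space of polynomials in all $2M$ blocks. Put $Q:=\dim V$, and let~$P$ be the point given by $\uX_i=\ux_i$ and $\uY_i=\uy_i$ for all~$i$.

\subsubsection{Weights}

For $v\in S$ and a monomial~$\mm$, put $w_v(\mm):=\log\|\mm(P)\|_v$. For a non-zero polynomial~$F$, let $w_v(F)$ be the maximum of~$w_v$ over the monomials of~$F$. This weight is additive on products of polynomials in disjoint sets of variables. If~$\mm$ is a monomial of $A_i\otimes B_i$, then
\begin{equation}
\label{eweights}
|w_v(\mm)|\le2ND,\qquad\sum_{v\in S}w_v(\mm)=0.
\end{equation}
The first assertion follows from~\eqref{eD}. The second holds because $\mm(P)$ is an $S$-unit.

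Fix~$i$ and~$v$. Order the monomials of $A_i\otimes B_i$ so that~$w_v$ is non-decreasing. Gaussian elimination gives a basis $\BB_{iv}$ of~$V_i$ whose elements have pairwise distinct last monomials. Let $m_{iv}$ be the mean of~$w_v$ over $\BB_{iv}$. It is the mean of~$w_v$ over a set of monomials which, by~\eqref{ecodim}, omits a proportion at most~$\rho$ of all monomials of $A_i\otimes B_i$. So it differs from the mean over all monomials by at most $4\rho ND$. By~\eqref{eweights}, the means over all monomials add up to~$0$ as~$v$ runs through~$S$. Using~\eqref{eNM}, we get
$$
\sum_{v\in S}m_{iv}\le4\,\#S\,\rho ND\le\omega_0D/16.
$$
Now put $\tau_v:=\sum_im_{iv}+4ND\sqrt{M\,\#S}$. By the second inequality in~\eqref{eNM},
\begin{equation}
\label{etau}
\sum_{v\in S}\tau_v\le\omega_0MD/8.
\end{equation}

The products $F_1\cdots F_M$ with $F_i\in\BB_{iv}$ form a basis of~$V$. The weight of a uniformly chosen element of this basis is a sum of~$M$ independent random variables, each bounded by $2ND$ in absolute value. It has mean $\sum_im_{iv}$ and variance at most $4MN^2D^2$. By Chebyshev's inequality, at most $Q/(4\,\#S)$ elements of the basis have weight greater than~$\tau_v$. Hence the polynomials in~$V$ having no monomial with $w_v>\tau_v$ form a subspace of codimension at most $Q/(4\,\#S)$. The intersection~$V^*$ of these subspaces, over all $v\in S$, has codimension at most $Q/4$ in~$V$.

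\subsubsection{The auxiliary polynomial}

We have no control of the heights of the bases $\BB_{iv}$, so we now use another basis. The space~$V_i$ is spanned by polynomials $\mm f_i^{d_i}$ and $\mm g_i^{e_i}$ with monomials~$\mm$. Select a basis among them. Taking products over~$i$, we obtain a basis $\Phi_1,\ldots,\Phi_Q$ of~$V$.

By~\eqref{edelta}, the family of all coefficients of all~$\Phi_q$ has height $O(\delta D)$. The logarithm of the number of monomials of the relevant multidegree is also $O(\delta D)$, and so is $\log Q$.

The condition $\sum c_q\Phi_q\in V^*$ says that the coefficients of certain monomials vanish. It is a linear system in $\uc=(c_q)$, of rank at most $Q/4$, whose entries are coefficients of the~$\Phi_q$. Lemma~\ref{lesiegel} provides a non-zero polynomial
\begin{equation}
\label{eF}
F=\sum_qc_q\Phi_q\in V^*,\qquad\h(\uc)\ll\delta D,\qquad\h(F)\ll\delta D.
\end{equation}

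\subsubsection{Non-vanishing}

By a \textit{divided derivative} we mean a product of operators $\frac1{j!}(\partial/\partial X)^j$ in distinct variables~$X$. We claim that, if~$\delta$ is small enough, there is a divided derivative~$\partial$, of order~$j_i$ in~$\uX_i$ and~$k_i$ in~$\uY_i$, such that
\begin{equation}
\label{eder}
\partial F(P)\ne0,\qquad j_i\le d_i/2,\qquad k_i\le e_i/2\qquad(i=1,\ldots,M).
\end{equation}
Otherwise, all derivatives with $\sum_i\bigl(j_i/(Nd_i)+k_i/(Ne_i)\bigr)\le\sigma$ vanish at~$P$. Then Theorem~\ref{thprod} applies, with the blocks in the order $\uY_1,\uX_1,\ldots,\uY_M,\uX_M$. It gives a non-zero form~$G$ of degree at most~$C$ which vanishes at one of our $2M$ points.

If this point is~$\ux_i$, then $d_i\h(G)\ll\delta D$ by~\eqref{edelta} and~\eqref{eF}, and so $\h(G)\ll\delta\h(\ux_i)$ by~\eqref{eD}. For small~$\delta$ this contradicts Lemma~\ref{leavoid}. The case of~$\uy_i$ is the same. This proves the claim.

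\subsubsection{Completing the proof}

Let~$\mm_0$ be the monomial with the same multi-index as~$\partial$, and put $\beta:=(\mm_0\partial F)(P)\in K^\times$. We estimate~$\beta$ at all places.

The operator $\mm_0\partial$ multiplies each monomial by a product of binomial coefficients, which is at most $2^{\deg F}$. In particular, it creates no new monomials. Since $F\in V^*$, the triangle inequality, \eqref{etau} and~\eqref{eF} give
\begin{equation}
\label{einS}
\sum_{v\in S}\log\|\beta\|_v\le\omega_0MD/8+O(\delta D).
\end{equation}

Now let $v\notin S$. By the Leibniz rule, a divided derivative of $\mm f_i^{d_i}$ of order~$j_i$ in~$\uX_i$ equals $f_i^{d_i-j_i}$ times a polynomial over~$\OO_S$. The same applies to $\mm g_i^{e_i}$. Each~$\Phi_q$ is a product of~$M$ such polynomials in disjoint sets of variables. Using~\eqref{eder}, we find
$$
\log\|\beta\|_v\le\log^+\max_q\|c_q\|_v-\frac12\sum_{i=1}^M\min\bigl\{d_i\h_v(f_i(\ux_i)),\ e_i\h_v(g_i(\uy_i))\bigr\}.
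$$
Summing over~$v$ and using \eqref{ebig}, \eqref{eD} and~\eqref{eF}, we obtain
\begin{equation}
\label{eoutS}
\sum_{v\notin S}\log\|\beta\|_v\le-\omega_0MD/4+O(\delta D).
\end{equation}
By the product formula, \eqref{einS} and~\eqref{eoutS} imply $\omega_0M/8\ll\delta$. This is false for small~$\delta$, and Theorem~\ref{thscales} follows. \qed

\section{Proof of Theorem~\ref{thgcd}}
\label{sgcd}

For use in Section~\ref{smain}, we allow~$x$ and~$y$ to be dependent, provided that no fixed relation persists.

\begin{proposition}
\label{prpair}
Let $(x,y)$ run through a sequence of pairs of $S$-units with $\h(x),\h(y)\to\infty$. Assume that each relation $x^ay^b=1$ with $(a,b)\ne(0,0)$ holds for only finitely many terms.
\begin{enumerate}
\item
\label{idep}
For the terms at which $x,y$ are multiplicatively dependent, write $x=\xi t^p$ and $y=\xi't^q$, with $t\in\OO_S^\times$ and roots of unity $\xi,\xi'$. If there are infinitely many such terms, then $\gcd(p,q)/\max\{|p|,|q|\}\to0$ along them.
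\item
\label{iomega}
We have $\omega(1-x,1-y;\h(x),\h(y))\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let~$k$ be the number of roots of unity in~$K$, and $g:=\gcd(p,q)$. Then $x^{kq/g}=y^{kp/g}$. By the hypothesis, the pair $(p/g,q/g)$ takes each value only finitely often. This proves item~\ref{idep}.

In item~\ref{iomega} we may assume that $\h(x)/\h(y)$ has a limit in $[0,\infty]$. If the limit is~$0$ or~$\infty$, we apply Theorem~\ref{thscales}. Otherwise $\h(x)\asymp\h(y)$, and by~\eqref{eomega} it suffices to show that $\lgcd^S(1-x,1-y)=o(\h(x))$.

For the independent terms this is Theorem~\ref{thcz}. For the dependent terms, we have $t^{kp}\equiv t^{kq}\equiv1$ modulo the ideal $(1-x,1-y)$ of~$\OO_S$. So this ideal contains $1-t^{kg}$, and
$$
\lgcd^S(1-x,1-y)\le\h^S(1-t^{kg})\le kg\h(t)+\log2.
$$
By item~\ref{idep}, the right-hand side is $o(\max\{\h(x),\h(y)\})$.
\end{proof}

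We can now prove Theorem~\ref{thgcd}. Let~$K$ contain~$\Lambda$. We have
$$
\lgcd\bigl((x-1)^a,(y-1)^b\bigr)\le\max\{a\h(x),b\h(y)\}\sum_v\min\Bigl\{\frac{\h_v(x-1)}{\h(x)},\frac{\h_v(y-1)}{\h(y)}\Bigr\}.
$$
So we must show that the last sum tends to~$0$ along every sequence of distinct independent pairs. By Northcott's theorem and symmetry, we may assume that $\h(x)\to\infty$, and that either~$y$ is constant or $\h(y)\to\infty$. Choose~$S$ with $\Lambda\le\OO_S^\times$, and in the first case also with $y-1\in\OO_S^\times$.

The places in~$S$ contribute at most $\bigl(\h(x-1)-\h^S(x-1)\bigr)/\h(x)$, which tends to~$0$ by Corollary~\ref{coev}. The other places contribute~$0$ in the first case, and $o(1)$ in the second by Proposition~\ref{prpair}. \qed

\section{Proof of Theorem~\ref{thtorus}}
\label{storus}

By Laurent's theorem, it is enough to show that the $S$-unit points at which the conclusion fails are not Zariski dense. Suppose that they are dense. There are only countably many polynomials over~$\bar\Q$, so we can extract from these points a \textit{generic} sequence: every non-zero Laurent polynomial vanishes at only finitely many of its terms. Let~$\uu$ run through this sequence, and put $H_j:=\HH_{P_j}(\uu)$.

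For $\alpha\ne\beta$, the number $\uu^{\alpha-\beta}$ takes each value only finitely often. Hence $H_j\to\infty$ by Northcott's theorem. After discarding finitely many terms, Corollary~\ref{coev} applies and gives $\h^S(P_j(\uu))\sim H_j$. We claim that
\begin{equation}
\label{eclaim}
\omega\bigl(P_j(\uu),P_k(\uu);H_j,H_k\bigr)\to0\qquad(j\ne k).
\end{equation}

For a non-empty $J\subset\{1,\ldots,l\}$, let $L_J\le\Z^r$ be the smallest saturated subgroup containing, for each $j\in J$, all differences of two exponents of~$P_j$. Fix a basis of~$L_J$, and let $\uu_J$ be the point whose coordinates are the~$\uu^\alpha$ with~$\alpha$ in this basis. The sequence $\uu_J$ is again generic. Since the differences generate a subgroup of finite index in~$L_J$, we have $\h(\uu_J)\asymp\max_{j\in J}H_j$. For $j\in J$ we can write~$P_j$ as a monomial times a polynomial in the new coordinates which is not divisible by any of them. These polynomials are pairwise coprime, and their values at~$\uu_J$ differ from the $P_j(\uu)$ by $S$-unit factors.

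To prove~\eqref{eclaim}, we may assume that $H_j/H_k$ has a limit in $[0,\infty]$. If the limit is~$0$ or~$\infty$, apply Theorem~\ref{thscales} to the points $\uu_{\{j\}}$ and $\uu_{\{k\}}$. Otherwise, Theorem~\ref{thlevin}, applied to $\uu_{\{j,k\}}$, gives $\lgcd^S(P_j(\uu),P_k(\uu))=o(H_j)$, and we conclude by~\eqref{eomega}.

Now apply Lemma~\ref{leorth} to the functions $v\mapsto\h_v(P_j(\uu))$ on the set of places outside~$S$. We obtain
$$
\h^S\Bigl(\prod_jP_j(\uu)^{a_j}\Bigr)=(1+o(1))\sum_j|a_j|H_j,
$$
uniformly in the~$a_j$. This contradicts the choice of the sequence. \qed

\begin{proof}[Proof of Corollary~\ref{cocosets}]
We use induction on~$r$, the case $r=0$ being trivial. We may assume that no~$f_i$ is zero. Write $f_i=c_i\uX^{\alpha_i}\prod_jP_j^{b_{ij}}$, with pairwise coprime irreducible Laurent polynomials~$P_j$. Choose~$K$ and~$S$ so that $\OO_S^\times$ contains~$\Lambda$ and the~$c_i$, and the~$P_j$ are defined over~$\OO_S$. Let~$Z$ be given by Theorem~\ref{thtorus} with $\eps=1/2$. If $\uu\notin Z$ and $\prod f_i(\uu)^{a_i}\in\Lambda$, then $\sum_ia_ib_{ij}=0$ for every~$j$. So for such~$\uu$ we may take $W=\Gm^r$.

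If one of the cosets forming~$Z$ meets~$\Lambda^r$, identify it with $\Gm^{r'}$, where $r'<r$, by means of a translation by a point of~$\Lambda^r$ and a monomial isomorphism. Its points in~$\Lambda^r$ correspond to the points of $\Lambda^{r'}$. We conclude by applying the induction hypothesis to the restrictions of the~$f_i$.
\end{proof}

\section{Binomial identities}
\label{sident}

The zeros of $1-\xi T^n$ in~$\bar\Q^\times$ are simple and form a coset of~$\mu_{|n|}$. So we have to understand linear combinations of characteristic functions of such cosets. Throughout this section a finite set is identified with its characteristic function, with values in~$\Q$.

\subsection{Boxes}

Let $\Omega=\Omega_1\times\cdots\times\Omega_q$, where~$\Omega_j$ is a set of $p_j\ge2$ elements. A \textit{box} is a subset of~$\Omega$ defined by prescribing the values of some coordinates and leaving the others free. A non-empty finite family of non-zero vectors is \textit{connected} if it cannot be split into two non-empty subfamilies whose spans intersect in~$\{0\}$.

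\begin{lemma}
\label{lebox}
Let $(B_i)$ be a non-empty finite family of boxes.
\begin{enumerate}
\item
\label{isupp}
The support of a non-zero linear combination of the~$B_i$ has at least $\min_i\#B_i$ elements.
\item
\label{irank}
Suppose that the family is connected, and that each coordinate is free in some box and prescribed in some other. Then the span of the family has dimension at least $1+\sum_j(p_j-1)$.
\end{enumerate}
\end{lemma}

Item~\ref{isupp} is akin to the minimum distance bound for Reed--Muller codes. Item~\ref{irank} resembles the classical inequalities for covering systems of congruences, where the function $\ell(N)$ also appears; see Simpson~\cite{Si85}. It can also be derived from the splitting theorem of Lovitz and Petrov~\cite{LP23}. We give direct proofs.

\begin{proof}
We use induction on~$q$; for $q=0$ both items are trivial. Put $p:=p_q$, and let~$B_i'$ be the projection of~$B_i$ to the first $q-1$ coordinates.

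Let~$\ph$ be a non-zero combination, and put $\ph_c:=\ph(\cdot,c)$ for $c\in\Omega_q$. If all~$\ph_c$ coincide, then each is a non-zero combination of the~$B_i'$. So the support of~$\ph$ has at least $p\min\#B_i'\ge\min\#B_i$ elements. If $\ph_c\ne\ph_{c'}$, then $\ph_c-\ph_{c'}$ is a non-zero combination of those~$B_i'$ for which the last coordinate of~$B_i$ is prescribed, and for these $\#B_i'=\#B_i$. Every point in its support is the projection of a point in the support of~$\ph$. This proves item~\ref{isupp}.

For item~\ref{irank}, let~$W$ and~$W'$ be the spans of $(B_i)$ and $(B_i')$. The family $(B_i')$ is connected, since a splitting of it would also split $(B_i)$. So the induction hypothesis applies to~$W'$. Let~$W_*$ be the span of those~$B_i'$ for which the last coordinate of~$B_i$ is free, and~$W_c$ the span of those for which it is prescribed to be~$c$. The map
$$
W_*\oplus\bigoplus_cW_c\to W,\qquad(\psi_*,(\psi_c))\mapsto\bigl[(z,c)\mapsto\psi_*(z)+\psi_c(z)\bigr],
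$$
is surjective, and its kernel is isomorphic to $U:=W_*\cap\bigcap_cW_c$. We have $U\ne0$: otherwise the boxes with free last coordinate would split off from the others. All the $p+1$ spaces $W_*,W_c$ contain~$U$, and their sum is~$W'$. Therefore
$$
\dim W'\le\dim W_*+\sum_c\dim W_c-p\dim U=\dim W-(p-1)\dim U.
$$
Thus $\dim W\ge\dim W'+p-1$, which completes the induction.
\end{proof}

To apply the lemma, identify~$\mu_N$ with $\Z/N\Z=\prod_p\Z/p^{k_p}\Z$, and take as coordinates the base-$p$ digits in each factor. A coset of~$\mu_n$ in~$\mu_N$ is a residue class modulo $N/n$. So it is a box: for each~$p$, it prescribes the lowest $\operatorname{ord}_p(N/n)$ digits.

\subsection{Splitting a relation into reduced identities}

\begin{proposition}
\label{prsplit}
Let~$J$ be a finite set, let $t\in\bar\Q^\times$ be not a root of unity, and let $z_i=\xi_i't^{n_i'}$ for $i\in J$, with roots of unity~$\xi_i'$ and non-zero integers~$n_i'$. Let~$a_i$ be non-zero integers such that $\prod_{i\in J}(1-\xi_i'T^{n_i'})^{a_i}$ has no zero or pole in~$\bar\Q^\times$. Then~$J$ can be partitioned so that for each part~$I$ there are integers~$b_i$ and a reduced identity~\eqref{eident}, with the given exponents~$a_i$, satisfying
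$$
z_i=\xi_i\tau^{n_i}\quad(i\in I),\qquad\text{where }\tau:=\prod_{i\in I}z_i^{b_i}.
$$
\end{proposition}

\begin{proof}
Let~$C_i$ be the set of zeros of $1-\xi_i'T^{n_i'}$. The hypothesis says that $\sum a_iC_i=0$. By repeated splitting, we partition $(C_i)$ into connected subfamilies whose spans form a direct sum. Then $\sum_{i\in I}a_iC_i=0$ for each part~$I$. Fix such a part.

Put $g:=\gcd(n_i':i\in I)$, $n_i:=n_i'/g$ and $N:=\lcm(|n_i|:i\in I)$. Replace~$t$ by~$t^g$ and~$n_i'$ by~$n_i$. The old sets~$C_i$ are the preimages of the new ones under $T\mapsto T^g$, so their linear relations are unchanged.

Each~$C_i$ now lies in the coset of~$\mu_N$ defined by $T^N=(\xi_i')^{-N/n_i}$. By connectedness, this coset is the same for all $i\in I$. Consequently $z_i^{N/n_i}=\lambda$, with~$\lambda$ independent of~$i$. Choose integers~$b_i$ with $\sum b_in_i=1$, and define~$\tau$ as in the statement. Then $\tau/t$ is a root of unity and $\tau^N=\lambda$. So $\xi_i:=z_i\tau^{-n_i}$ satisfies $\xi_i^{N/n_i}=1$.

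The zero sets of the $1-\xi_iT^{n_i}$ are obtained from the~$C_i$ by a common translation, and they lie in~$\mu_N$. They form a connected family of boxes. Since $\gcd(n_i)=1$ and $\lcm(|n_i|)=N$, each coordinate is prescribed in one of them and free in another. The family is linearly dependent, so Lemma~\ref{lebox} gives $1+\ell(N)\le\#I-1$. This proves~\eqref{ereduced}.

Finally, $\prod_{i\in I}(1-\xi_iT^{n_i})^{a_i}$ has no zero or pole in~$\bar\Q^\times$, so it equals $\xi T^e$ for some constant~$\xi$ and some $e\in\Z$. Its expansions at~$0$ and~$\infty$ show that~$\xi$ is a root of unity, and that
$$
e=\sum_{n_i<0}a_in_i=\sum_{n_i>0}a_in_i.
$$
Setting $T=Y/X$ and multiplying by $X^{2e}$, we obtain~\eqref{eident}.
\end{proof}

\begin{remark}
\label{resharp}
Let $N=p_1\cdots p_q$. Factor $X^N-Y^N$ into~$p_1$ binomials of degree $N/p_1$, then factor one of these into~$p_2$ binomials of degree $N/(p_1p_2)$, and so on. The result is an identity of level~$N$ with $\ell(N)+2$ binomials, counting $X^N-Y^N$ itself. No proper subfamily of them satisfies a binomial identity. Thus the bound in~\eqref{ereduced} cannot be improved.
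\end{remark}

\section{Proof of Theorem~\ref{thmain}}
\label{smain}

By almost disjointness, the map $(x,y)\mapsto-y/x$ on $\Gamma\times\Delta$ has finite fibres. So only finitely many pairs have $\h(y/x)$ below a given bound. If the theorem is false, there is therefore a sequence of products~\eqref{epi} with
\begin{equation}
\label{ecounter}
\min_i\h(z_i)\to\infty,\qquad\bigl|\h^S(\Pi)-\HH\bigr|>\eps\HH.
\end{equation}

\subsection{Removing the persistent relations}

Pass to a subsequence such that, for each pair $i,j$, one of two things happens: either some fixed non-trivial relation $z_i^az_j^b=1$ holds for all terms, or each such relation holds for only finitely many terms. The first alternative defines an equivalence relation on the indices. Let $I_1,\ldots,I_s$ be its classes.

Let~$t_k$ be a generator, modulo torsion, of the rank one group $\langle z_i:i\in I_k\rangle$, and write $z_i=\xi_it_k^{n_i}$ for $i\in I_k$. These~$n_i$ have no common factor and their ratios are fixed, and the~$\xi_i$ lie in~$K$. After passing to a subsequence, all~$n_i$ and~$\xi_i$ are constant. In particular, $\h(t_k)\to\infty$.

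Choose~$N$ such that the zeros of all the $1-\xi_iT^{n_i}$ lie in~$\mu_N$, and enlarge~$K$ to contain~$\mu_N$. Up to a root of unity and a power of~$T$, the function $\prod_{i\in I_k}(1-\xi_iT^{n_i})^{a_i}$ is a product of integral powers of the $1-\zeta T$ with $\zeta\in\mu_N$. List the numbers $\zeta t_k$, for $\zeta\in\mu_N$ and $1\le k\le s$, as $w_1,\ldots,w_l$. We find integers~$b_j$ such that~$\Pi$ is an $S$-unit times
\begin{equation}
\label{enew}
(1-w_1)^{b_1}\cdots(1-w_l)^{b_l}.
\end{equation}
The expected height of~\eqref{enew}, defined by~\eqref{eH} with $(w_j,b_j)$ in place of $(z_i,a_i)$, is still~$\HH$. Indeed, each class~$J$ in~\eqref{eH} is a union of sets~$I_k$, and our rewriting changes~$R_J$ only by a constant and a power of~$T$.

For $j\ne j'$, the pair $(w_j,w_{j'})$ is of one of two types:
\begin{itemize}
\item[(a)] $w_j/w_{j'}$ is a fixed root of unity $\zeta\ne1$;
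\item[(b)] the pair satisfies the hypothesis of Proposition~\ref{prpair}.
\end{itemize}
Put $\Sigma:=\sum_j|b_j|\h(w_j)$. We will show that both $\h^S(\Pi)$ and~$\HH$ are equal to $(1+o(1))\Sigma$, which contradicts~\eqref{ecounter}.

\subsection{The $S$-free height}

By Corollary~\ref{coev}, $\h^S(1-w_j)\sim\h(w_j)$. Moreover,
$$
\omega\bigl(1-w_j,1-w_{j'};\h(w_j),\h(w_{j'})\bigr)\to0\qquad(j\ne j').
$$
For type~(b) this is Proposition~\ref{prpair}. For type~(a), the ideal $(1-w_j,1-w_{j'})$ contains $1-\zeta$, so $\lgcd^S(1-w_j,1-w_{j'})$ is bounded and~\eqref{eomega} applies. Now Lemma~\ref{leorth}, applied to the functions $v\mapsto\h_v(1-w_j)$ on the places outside~$S$, gives $\h^S(\Pi)=(1+o(1))\Sigma$.

\subsection{The expected height}

For a given term of the sequence, divide the~$w_j$ into classes~$J$ of pairwise dependent numbers, and choose $t_J\in\OO_S^\times$ as in Subsection~\ref{ssresults}. If $j\in J$ and $w_j=\xi t_J^p$, define a function~$\ph_j$ on pairs (class, root of unity) as follows: it equals $\h(t_J)$ at the pairs $(J,\zeta)$ with $\xi\zeta^p=1$, and it vanishes elsewhere. Then
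$$
\|\ph_j\|_1=|p|\h(t_J)=\h(w_j),\qquad\HH=\Bigl\|\sum_jb_j\ph_j\Bigr\|_1.
$$

Let $j\ne j'$. If $w_j,w_{j'}$ are independent, or if the pair is of type~(a), then $\ph_j$ and $\ph_{j'}$ have disjoint supports. Otherwise the pair is of type~(b), with $w_j=\xi t_J^p$ and $w_{j'}=\xi't_J^q$. The supports then have at most $\gcd(p,q)$ common points, and so
$$
\Bigl\|\min\Bigl\{\frac{\ph_j}{\h(w_j)},\frac{\ph_{j'}}{\h(w_{j'})}\Bigr\}\Bigr\|_1\le\frac{\gcd(p,q)}{\max\{|p|,|q|\}}.
$$
This tends to~$0$ by Proposition~\ref{prpair}. Lemma~\ref{leorth} gives $\HH=(1+o(1))\Sigma$, and the proof is complete. \qed

\begin{proof}[Proof of Corollary~\ref{cogap}]
Choose~$t_J$ in the group generated by the~$z_i$ with $i\in J$. We have $\Pi=\prod_ix_i^{a_i}\prod_JR_J(t_J)$. If $\HH=0$, then each~$R_J$ is a root of unity times a power of~$T$, which gives the first alternative.

Otherwise, some~$R_J$ has a non-zero divisor on~$\bar\Q^\times$. This divisor is a linear combination of cosets of the groups $\mu_{|n_i|}$, all contained in one finite cyclic group. By Lemma~\ref{lebox}, $\nu(R_J)\ge\min_{i\in J}|n_i|$. Hence $\HH\ge\min_i\h(z_i)$, and Theorem~\ref{thmain} gives the second alternative.
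\end{proof}

\section{Proof of Theorem~\ref{thclass}}
\label{sclass}

Condition~\ref{itwo} implies that $\prod_{i\in I_k}(x_i+y_i)^{a_i}$ is a root of unity times $(t_ku_k)^{e_k}$. So, when condition~\ref{itwo} holds, condition~\ref{ithree} is equivalent to~$\Pi$ being a root of unity. It remains to define~$E$ and, assuming that~$\Pi$ is a root of unity, to find a partition satisfying conditions~\ref{ione} and~\ref{itwo}.

\subsection{Separating the small pairs}

We define numbers $0=C_0<C_1<\cdots<C_{m+1}$ and finite sets $S_0,\ldots,S_m\supset S$ recursively. Given~$C_j$, there are finitely many $(x,y)\in\Gamma\times\Delta$ with $\h(x/y)<C_j$. Choose~$S_j$ so that all the non-zero sums $x+y$ coming from them are $S_j$-units. Then choose $C_{j+1}>C_j$ exceeding $\h(x/y)$ for every pair in the exceptional sets of Theorem~\ref{thmain}, taken for~$S_j$, for $\eps=1/2$ and for products of at most~$m$ sums. Let~$E$ be the finite set of pairs with $\h(x/y)<C_m$.

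Suppose that~$\Pi$ is a root of unity. One of the $m+1$ intervals $[C_j,C_{j+1})$ contains none of the~$m$ numbers $\h(z_i)$. For this~$j$ put $I_0:=\{i:\h(z_i)<C_j\}$, so that condition~\ref{ione} holds. The product $\prod_{i\notin I_0}(x_i+y_i)^{a_i}$ is an $S_j$-unit, and all its pairs satisfy $\h(z_i)\ge C_{j+1}$. By Theorem~\ref{thmain}, its expected height is zero.

\subsection{The remaining pairs}

Proposition~\ref{prsplit} now applies to each class of dependent~$z_i$ with $i\notin I_0$. Let $I_1,\ldots,I_s$ be all the resulting parts. For one of them, with the notation of the proposition, put
$$
t_k:=\prod_{i\in I_k}x_i^{b_i}\in\Gamma,\qquad u_k:=\prod_{i\in I_k}(-y_i)^{b_i}\in\pm\Delta.
$$
Then $\tau=u_k/t_k$, and the equality $z_i=\xi_i\tau^{n_i}$ becomes
$$
x_it_k^{-n_i}=-\xi_i^{-1}y_iu_k^{-n_i}=:\theta_i.
$$
A positive power of~$\theta_i$ lies in $\Gamma\cap\Delta$, so~$\theta_i$ is a root of unity. If $t_ku_k$ were a root of unity, then so would be~$t_k$ and~$u_k$, for the same reason. This is impossible, because $\h(z_i)>0$. Thus condition~\ref{itwo} holds, and Theorem~\ref{thclass} is proved. \qed

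\subsection{Proof of Corollary~\ref{cothree}}

Since the sums are pairwise independent, a relation between them has three non-zero exponents. Also, the~$z_i$ are distinct, because $z_i=z_j$ would make $x_i/x_j=y_i/y_j$ a root of unity. Apply Theorem~\ref{thclass}. The case $s=0$ gives finitely many triples. Otherwise $s=1$, since $\#I_k\ge2$ by~\eqref{ereduced}. Write $t,u,e$ for $t_1,u_1,e_1$. The pairs $(n_i,\xi_i)$ with $i\in I_1$ are distinct, because $z_i=\xi_i(u/t)^{n_i}$.

Suppose that $\#I_1=2$, say $I_0=\{1\}$. Then $N=1$, so $\xi_2=\xi_3=1$ and $n_2=-n_3=\pm1$. It follows that $x_2x_3=y_2y_3=\theta_2\theta_3$ and $x_2y_2=-\theta_2^2(tu)^{\pm1}$. Together with conditions~\ref{ione} and~\ref{ithree}, this gives the second case of the corollary.

Suppose that $\#I_1=3$. Then $e=0$ by condition~\ref{ithree}, and $N\le2$. Level~$1$ allows only two pairs $(n_i,\xi_i)$, so $N=2$. Each pair is of one of the three types
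$$
(\pm1,1),\qquad(\pm1,-1),\qquad(\pm2,1),
$$
and at least two types occur, since $\gcd(n_i)=1$ and $N=2$.

Let $A_1,A_2,A_3$ be the sums of the~$a_i$ over these three types. The orders of~\eqref{eident} along $X=Y$ and $X=-Y$ give $A_1+A_3=A_2+A_3=0$. If one type were missing, all three sums would vanish. Then each of the other two types would occur at least twice, which is impossible with three indices. So each type occurs exactly once. Numbering the pairs by type, we have $a_1=a_2=-a_3$.

Comparing degrees in~\eqref{eident} gives $n_1+n_2=n_3$, that is, $(n_1,n_2,n_3)=\pm(1,1,2)$. This is the first case of the corollary, with $\theta=\theta_2/\theta_1$ and $\theta'=\theta_3/\theta_1^2$. \qed

\end{document}
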